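\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\def\g{\mathfrak{g}}
\def\hg{\widehat{\mathfrak{g}}}
\def\cg{\check{\mathfrak{g}}}
\def\z{\mathfrak{z}}
\def\mA{\mathscr{A}}
\def\mB{\mathscr{B}}
\def\mD{\mathscr{D}}
\def\mJ{\mathscr{J}}
\def\mL{\mathscr{L}}
\def\mW{\mathscr{W}}
\def\oC{\mathbb{C}}
\def\oZ{\mathbb{Z}}
\def\d{\partial}
\def\tSL{\widehat{s\ell}(2)}
\def\Res{\mathop{\mathrm{Res}}\nolimits}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}

\begin{document}

\title[Dual affine algebras at the critical level]{Vertex Operator Extensions of Dual Affine Lie Algebras at the Critical Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of an affine Lie algebra $\hg$ are dual if their shifted levels satisfy $\kappa_1+\kappa_2=n\kappa_1\kappa_2$. The known constructions that extend such a pair by vertex operators exclude the critical point $\kappa_1=\kappa_2=0$. We construct an extension at this point for every simple $\g$ and every positive multiple $n$ of its lacing number. It is the commutant of one Virasoro current, built from the Feigin--Frenkel centre and from integrable currents of the Langlands dual algebra. We prove that the extension is simple and find its generators and its decomposition. Its character and central charge are those of the extensions at irrational level. The construction applies to any vertex algebra with a spherical critical-level action and preserves the lattice of ideals. For $s\ell(2)$ and $n=1$ it gives $\widehat D(2|1;\alpha)$ at the level omitted by Bowcock, Feigin, Semikhatov and Taormina.
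\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\textbf{Introduction}}

Two commuting current algebras can sometimes be completed to a larger chiral algebra by adjoining products of their vertex operators. We study this problem for two copies of $\hg$, where $\g$ is a simple Lie algebra of lacing number $r$. The shifted levels $\kappa_i=k_i+h^\vee$ are required to lie on the curve
\begin{equation}\label{curve}
  \kappa_1+\kappa_2=n\,\kappa_1\kappa_2,\qquad n=rm,\quad m=1,2,\dots
\end{equation}
Away from the origin this reads $1/\kappa_1+1/\kappa_2=n$. A product of two primary fields with highest weights $\lambda$ and $\lambda^*$ then has the level-independent dimension
\begin{equation}\label{Delta}
  \Delta_\lambda=\tfrac n2(\lambda,\lambda+2\rho).
\end{equation}

For $s\ell(2)$ and $n=1$, Eq.~\eqref{curve} is $(k_1+1)(k_2+1)=1$. Bowcock, Feigin, Semikhatov and Taormina~\cite{BFST} showed that the spin-$\frac12$ operators and an auxiliary level-one $\tSL$ extend this pair to $\widehat D(2|1;\alpha)$, provided that $k_i\neq-2$. Creutzig and Gaiotto~\cite{CG} conjectured analogous extensions in higher rank, as kernels for $S$-duality. At irrational levels these have the form
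\begin{equation}\label{generic}
  \bigoplus_\lambda \mW_{\lambda,k_1}\otimes\mW_{\lambda^*,k_2}\otimes K_\lambda,
\end{equation}
where the $\mW$ are Weyl modules and the $K_\lambda$ are modules over an auxiliary algebra. The $s\ell(2)$ cases $n=1,2$ are treated in~\cite{CG,CGL}. Gluing of tensor categories~\cite{CKM} and Moriwaki's theorem~\cite{Mo} give~\eqref{generic} for all $\g$ when $m$ is even, and for all $m$ in types $A$, $B$ and $C$. Orthosymplectic versions were obtained recently in~\cite{CMY}, again at irrational levels. All of these constructions use the braiding of vertex operators, with $q=e^{\pi i/r\kappa}$, and this has no meaning at $\kappa=0$. Only for $n=0$, where the extension is the algebra $\mD$ of chiral differential operators on the group, is there a general construction that includes the critical level~\cite{AG,GMS}.

We treat the point $\kappa_1=\kappa_2=0$ of~\eqref{curve}, with no restriction on the type of $\g$ or the parity of $m$. \textit{Two critical-level copies of $\hg$ extend to a simple vertex operator superalgebra $\mA$ with the character of~\eqref{generic}.} As a module over the two current algebras,
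\begin{equation}\label{main-decomp}
  \mA\cong\bigoplus_\lambda\mD^{(\lambda)}\otimes K_\lambda ,
\end{equation}
where $\mD^{(\lambda)}$ is a block of $\mD$ whose dimensions are raised by $\Delta_\lambda$. For the adjoint group one can take $K_\lambda=\oC$, with $\lambda$ running over the dominant elements of the root lattice.

The central charge gives a first check. On the curve~\eqref{curve}, the two Sugawara central charges add up to $(2-nh^\vee)\dim\g$. Each of them diverges at the origin, and neither Sugawara tensor exists there. Nevertheless, $\mA$ has an energy-momentum tensor with exactly this central charge, plus that of the auxiliary algebra.

The construction uses a feature peculiar to the critical level. The centre of the current algebra provides a connection $\d+A$, an oper, for the Langlands dual algebra $\cg$. We couple this connection to an algebra $\mL$ with integrable $\cg$ currents $J$ of level $m$ and Sugawara tensor $T$, by setting
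\begin{equation}\label{omega-intro}
  \omega=T-J^{A}+\tfrac12\langle A,A\rangle .
\end{equation}
This is a Virasoro current that commutes with $\hg$, and $\mA$ is its commutant in $\mD\otimes\mL$. On Weyl modules the oper has no monodromy. A gauge transformation therefore turns $\omega$ into a spectral flow image of $T$, and the flow produces the shift~\eqref{Delta}. The algebra $\mD$ can be replaced here with any vertex algebra $V$ carrying a spherical critical-level action. We obtain a new algebra $V[\mL]$ with the same blocks and the same ideals as $V$, but with shifted dimensions.

The idea of shifting a level by tensoring with an integrable algebra comes from the Urod algebras of Bershtein, Feigin and Litvinov~\cite{BFL} and of Arakawa, Creutzig and Feigin~\cite{ACF}. So does the improved energy-momentum tensor~\eqref{Ltot}. Those papers shift the level of $W$-algebras, and~\cite{ACF} constructs $W$-algebra analogues of~\eqref{generic}. At the critical level the relevant $W$-algebra is commutative and lies inside the current algebra, which is why we can work without Hamiltonian reduction. The gauge covariance of the Sugawara tensor is classical~\cite{PS}.

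We do not prove in general that $\mA$ is a limit of the algebras~\eqref{generic} as $\kappa_i\to0$. We prove that the characters and central charges agree, and for $s\ell(2)$ with $n=1$ we identify $\mA$ with the corresponding member of the family in~\cite{BFST}.

Section~\ref{sec:construction} defines $V[\mL]$, and Sec.~\ref{sec:constraints} determines its size, ideals and generators. We specialise to $V=\mD$ in Sec.~\ref{sec:decomposition} and recover $\widehat D(2|1;\alpha)$ in Sec.~\ref{sec:D21}. The commutator calculations are in Appendix~\ref{app:comm}, and Appendix~\ref{app:aux} shows that a suitable $\mL$ always exists.

\section{\textbf{The vertex operator construction}}\label{sec:construction}

\subsection{The critical level and opers}\label{sec:facts}
Fix a connected group $G$ with Lie algebra $\g$. Let $X$ be its weight lattice, $X^+$ the set of dominant weights and $Q$ the root lattice. Long roots have squared length $2$. We write $E_\lambda$ for the irreducible $G$-module with highest weight $\lambda$, and $\mW_\lambda$ for the critical-level Weyl module induced from it.

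A smooth critical-level $\hg$-module is \textit{spherical} if the action of $\g[[t]]$ integrates to $G[[t]]$. A finitely generated spherical module is a quotient of a module induced from a finite-dimensional representation of $G[[t]]$. It therefore has a finite filtration by quotients of Weyl modules. A \textit{spherical vertex algebra} is a vertex superalgebra with even critical-level $\g$ currents that make it a spherical module. We call it \textit{conformal} if it has an energy-momentum tensor for which these currents are primary of dimension one.

The Cartan subalgebra of $\cg$ is $\mathfrak h^*$. Each $\lambda\in X$ is a coweight of $\cg$ and defines a loop $x^\lambda$ in its adjoint group. Let $(p_{-1},2\rho,p_1)$ be the principal $s\ell(2)$ triple of $\cg$ in which $p_{-1}$ is the sum of the negative simple root vectors. Let $p_1,\dots,p_\ell$ be a basis of the centraliser of $p_1$ with $[\rho,p_i]=d_ip_i$. Gauge transformations act on connections $\d+A$ by
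\[
  g\cdot A=gAg^{-1}-(\d g)g^{-1}.
\]
For a field $F$ and a Laurent polynomial $f$, we write $F[f]=\Res f(x)F(x)$. For a Virasoro field, $F_k=F[x^{k+1}]$.

We use three known results about the critical level.

\smallskip\noindent\textbf{(F1)} \textit{The centre}~\cite{FF,Fr}. The centre $\z$ of the universal critical-level vertex algebra consists of the differential polynomials in fields $u_1,\dots,u_\ell$. These are the coefficients of the universal oper
\begin{equation}\label{oper}
  A(x)=p_{-1}+\sum_i u_i(x)\,p_i ,
\end{equation}
and the identification respects changes of coordinate. Explicitly, if the currents are primary of dimension one for a Virasoro field $L^V$, then
\begin{equation}\label{coordinate}
  [L^V[f],A]=\d(fA)+[y_f,A]-\d y_f,\qquad y_f=f'\rho+\tfrac12f''p_1 .
\end{equation}

\smallskip\noindent\textbf{(F2)} \textit{Weyl modules}~\cite{FG}. On $\mW_\lambda$, the modes of the $u_i$ act through the algebra $\z_\lambda$ of functions on monodromy-free opers with singularity $\lambda$, and they generate this algebra. By the definition of these opers, over $\z_\lambda$ we have
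\begin{equation}\label{unramified}
  A=g_+\,x^\lambda\cdot A^{\mathrm{reg}},\qquad
  A^{\mathrm{reg}}\in\cg\otimes\z_\lambda[[x]].
\end{equation}
Here $g_+$ is a $\z_\lambda((x))$-point of the positive unipotent subgroup. The degree-zero modes of the $u_i$ act on $\mW_\lambda$ by scalars that determine $\lambda$.

\smallskip\noindent\textbf{(F3)} \textit{Chiral differential operators}~\cite{AG,GMS,A}. The critical-level module $\mD$ induced from $\mathcal O(G[[t]])$ is a spherical conformal vertex algebra of central charge $2\dim\g$. It is generated by its `left' currents and by the dimension-zero fields $\mathcal O(G)=\bigoplus_\lambda E_\lambda\otimes E_\lambda^*$. It also contains `right' critical-level currents, which are primary of dimension one and whose zero modes act by right translations. The two current algebras are each other's commutants. The algebra $\mD$ is simple~\cite{AM}.

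\smallskip
By (F2), the generalised eigenspaces of the degree-zero modes split any spherical module into \textit{blocks}, $M=\bigoplus_{\lambda\in X^+}M^{(\lambda)}$. Every finitely generated submodule of $M^{(\lambda)}$ has a finite filtration by quotients of $\mW_\lambda$.

\subsection{The auxiliary algebra}\label{sec:aux}
Let $\langle\ ,\ \rangle$ be the invariant form on $\cg$ that restricts to $n(\ ,\ )$ on $\mathfrak h^*$. It is $m$ times the normalised form of $\cg$.

Let $\mL$ be a simple vertex operator superalgebra with dimensions in $\frac12\oZ_{\geq0}$, finite-dimensional graded components and $\mL_0=\oC$. We assume that it contains primary currents $J^a$, $a\in\cg$, which generate the integrable affine vertex algebra $L_m(\cg)$. Their Sugawara tensor is denoted by $T$. We write $L^K=L^{\mL}-T$ for the coset tensor and $c_K$ for its central charge. For $y=\sum_k y_kx^k\in\cg((x))$, put $J[y]=\sum_kJ^{y_k}_k$.

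The spectral flow by $\lambda\in X$ defines a second action on $\mL$,
\begin{equation}\label{flow}
\begin{split}
  J^\lambda[y]&=J[x^\lambda yx^{-\lambda}]+\Res x^{-1}\langle\lambda,y\rangle,\\
  T^\lambda_k&=T_k+J[x^k\lambda]+\tfrac12\langle\lambda,\lambda\rangle\delta_{k,0},
\end{split}
\end{equation}
where $T^\lambda$ is its Sugawara tensor. This action is again smooth and integrable, so it is a direct sum of integrable highest-weight modules~\cite{DLM}. Hence $T^\lambda_0$ is diagonalisable with nonnegative eigenvalues. Its kernel $K_\lambda$ is the space of vacuum vectors of the flowed action. These vectors are annihilated by $J^\lambda[\cg[[x]]]$ and by the $T^\lambda_k$ with $k\geq-1$. Let
\[
  P_\lambda:\mL\to K_\lambda
\]
be the projection along the other eigenspaces of $T_0^\lambda$.

The space $K_0$ is the commutant of the currents $J$, and each $K_\lambda$ is a $K_0$-module. By~\eqref{flow}, on $K_\lambda$ we have $J_0^a=-\langle\lambda,a\rangle$ for $a\in\mathfrak h^*$, and $T_0=\frac12\langle\lambda,\lambda\rangle$. Thus
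\begin{equation}\label{shift}
  L_0^{\mL}-J_0^\rho=L_0^{\mL}+\langle\lambda,\rho\rangle=L_0^K+\Delta_\lambda
  \quad\text{on }K_\lambda .
\end{equation}

\textit{We assume that $K_\lambda\neq0$ for all $\lambda\in X$.} If $G$ is adjoint, we can take $\mL=L_m(\cg)$. Indeed, $Q$ is the coroot lattice of $\cg$, so the flows are inner and every $K_\lambda$ is one-dimensional. Other groups are dealt with in Appendix~\ref{app:aux}.

\subsection{A Virasoro current built from the centre}
Let $R$ be a commutative algebra, $M$ an $R$-module and $A\in\cg\otimes R((x))$. On $M\otimes\mL$ we define
\begin{equation}\label{TA}
  T_A[f]=T[f]-J[fA]+\tfrac12\Res f\langle A,A\rangle .
\end{equation}
The same expression formed from the flowed action is denoted by $T^\lambda_A$.

\begin{Lemma}\label{lem:gauge}
\textup{(i)} The operators $T_A[x^{k+1}]$ satisfy the Virasoro relations with the central charge of $T$.

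\textup{(ii)} Let $y\in x\,\cg\otimes R[[x]]$, or let $y=a(x)e_\alpha$ with $e_\alpha$ a root vector and $a\in R((x))$. Then $J[y]$ is locally nilpotent and
\[
  e^{J[y]}\,T_A[f]\,e^{-J[y]}=T_{e^y\cdot A}[f].
\]
The same holds for the flowed actions.

\textup{(iii)} $T^\lambda_A=T_{x^\lambda\cdot A}$.
\end{Lemma}

The proof is in Appendix~\ref{app:comm}. We now take $A$ to be the oper~\eqref{oper}. The operators~\eqref{TA} are then the modes of
\begin{equation}\label{omega}
  \omega=T-J^{p_{-1}}-\sum_iu_i\,J^{p_i}+2\langle\rho,\rho\rangle\,u_1
  \ \in\ \mB:=\z\otimes\mL .
\end{equation}
Lemma~\ref{lem:gauge} applies to any finitely generated smooth $\hg$-module, with $R$ generated by the modes of the $u_i$. Hence $\omega$ is a Virasoro current. For a spherical module $M$, we set
\begin{equation}\label{def}
  \boxed{M[\mL]=\{v\in M\otimes\mL:\ \omega_kv=0\text{ for all }k\geq-1\}.}
\end{equation}

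If $V$ is a spherical vertex algebra, then $V[\mL]$ is the commutant of $\omega$ in $V\otimes\mL$, and so is a vertex superalgebra. It contains $K_0$ and every field of $V$ that commutes with $\z$. In particular, it contains the $\g$ currents.

\begin{Lemma}\label{lem:conformal}
Let $V$ be conformal with central charge $c_V$, and put
\begin{equation}\label{Ltot}
  L^{\mathrm{tot}}=L^V+L^{\mL}+\d J^\rho-\tfrac12\d^2J^{p_1}.
\end{equation}
Then $L=L^{\mathrm{tot}}-\omega$ is an energy-momentum tensor of $V[\mL]$, with
\begin{equation}\label{cc}
  c=c_V+c_K-nh^\vee\dim\g .
\end{equation}
On $V[\mL]$ we have $L_0=L_0^V+L_0^{\mL}-J_0^\rho$. A primary field of $V$ that commutes with $\z$ remains primary, with the same dimension.
\end{Lemma}

\begin{proof}
Appendix~\ref{app:comm} shows that $L^{\mathrm{tot}}$ is a Virasoro current of central charge $c_V+c_{\mL}-12\langle\rho,\rho\rangle$, and that its commutators with $\omega$ equal those of $\omega$ with itself. Therefore $L$ commutes with $\omega$ and is a Virasoro current. Its central charge is~\eqref{cc}, because $12(\rho,\rho)=h^\vee\dim\g$.

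On $V[\mL]$ we have $L_k=L^{\mathrm{tot}}_k$ for $k\geq-1$. This gives $L_{-1}=\d$ and the formula for $L_0$. On vectors $v\otimes1$, these modes of $L^{\mathrm{tot}}$ act as $L_k^V$, which gives the last assertion.
\end{proof}

\section{\textbf{Solving the Virasoro constraints}}\label{sec:constraints}

We first solve the constraints~\eqref{def} on Weyl modules by a gauge transformation. In a general spherical module the centre acts with nilpotent parts, to which (F2) does not apply. We handle these by using the operator product in $\mD$.

\subsection{Weyl modules}
We say that $M$ is \textit{regular} if $\omega_0$ is diagonalisable on $M\otimes\mL$, its eigenvalues are nonnegative, and its kernel is $M[\mL]$. For subspaces $S$ of a vertex algebra and $S'$ of a module, $S\cdot S'$ denotes the span of all $a_{(j)}b$ with $a\in S$, $b\in S'$ and $j\in\oZ$.

\begin{Lemma}\label{lem:Weyl}
Suppose that the modes of the $u_i$ act on $M$ through $\z_\lambda$. Then

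\textup{(i)} $M$ is regular;

\textup{(ii)} $1\otimes P_\lambda:M[\mL]\to M\otimes K_\lambda$ is an isomorphism;

\textup{(iii)} $\mB\cdot M[\mL]=M\otimes\mL$.
\end{Lemma}

\begin{proof}
We use~\eqref{unramified}. A regular connection on the formal disc is trivial, so $A^{\mathrm{reg}}=e^y\cdot0$ for some $y\in x\,\cg\otimes\z_\lambda[[x]]$. Write $g_+$ as an ordered product $\prod_{\alpha>0}e^{a_\alpha(x)e_\alpha}$ and put
\[
  U_+=\prod_{\alpha>0}e^{J[a_\alpha e_\alpha]},\qquad U=U_+\,e^{J^\lambda[y]}.
\]
By Lemma~\ref{lem:gauge}, conjugation by $e^{J^\lambda[y]}$ takes $T^\lambda$ to $T^\lambda_{A^{\mathrm{reg}}}=T_{x^\lambda\cdot A^{\mathrm{reg}}}$. Conjugation by $U_+$ takes this to $T_A$. Thus
\[
  \omega_k=U\,T_k^\lambda\,U^{-1}.
\]
This proves (i), and shows that $M[\mL]=U(M\otimes K_\lambda)$. Since $J^\lambda[y]$ annihilates $K_\lambda$,
\begin{equation}\label{solution}
  M[\mL]=U_+(M\otimes K_\lambda).
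\end{equation}

The space $K_\lambda$ lies in a single weight space of the Cartan subalgebra of $\cg$, and $P_\lambda$ annihilates all other weight spaces. The operator $U_+-1$ strictly raises weights. Hence $(1\otimes P_\lambda)U_+$ is the identity on $M\otimes K_\lambda$, which proves (ii).

The space $\mB\cdot M[\mL]$ is a $\mB$-submodule. On each vector, $U_+^{-1}$ acts as a polynomial in the modes of the $u_i$ and of $J$, so it preserves this submodule. The submodule therefore contains $M\otimes K_\lambda$. As $K_\lambda\neq0$ and $\mL$ is simple, it is all of $M\otimes\mL$.
\end{proof}

For $\lambda=0$ the oper is regular, so we can take $g_+=1$. In that case $M[\mL]=M\otimes K_0$.

\subsection{Arbitrary spherical modules}
On $\d$-stable subspaces of a vertex superalgebra, the product $S\cdot S'$ is commutative by skew symmetry, and it is associative~\cite[Sec.~4.5]{LL}. It follows that the product of two subalgebras is a subalgebra. In a spherical vertex algebra we also write $\z$ and $\mB$ for the images of these algebras.

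A \textit{primary space of type $\lambda$} is a sum of copies of $E_\lambda$ annihilated by $t\g[[t]]$. The $\hg$-module it generates is a quotient of a sum of copies of $\mW_\lambda$, so Lemma~\ref{lem:Weyl} applies to it.

\begin{Lemma}\label{lem:span}
Let the spherical vertex algebra $V$ be generated by its currents and by primary spaces $W_i$. Let $M_i$ be the $\hg$-module generated by $W_i$. If a subalgebra $\mA'\subset V[\mL]$ contains the currents and all the $M_i[\mL]$, then
\[
  \mA'\cdot\mB=V\otimes\mL .
\]
\end{Lemma}

\begin{proof}
The space $\mA'\cdot\mB=\mB\cdot\mA'$ is a subalgebra that contains $\mL$ and the currents. By Lemma~\ref{lem:Weyl}(iii), it also contains every $M_i\otimes\mL$. These elements generate $V\otimes\mL$.
\end{proof}

\begin{Lemma}\label{lem:regular}
Every spherical module is regular.
\end{Lemma}

\begin{proof}
By (F3), Lemma~\ref{lem:span} applies to $V=\mD$ and $\mA'=\mD[\mL]$. Thus $\mD\otimes\mL$ is spanned by the vectors $a_{(j)}b$ with $a\in\mD[\mL]$ and $b\in\mB$. The operators $a_{(j)}$ commute with $\omega$. As a module over the Virasoro algebra of $\omega$, the space $\mD\otimes\mL$ is therefore a quotient of a direct sum of copies of $\mB$.

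The conditions defining regularity hold on $\mB$ by Lemma~\ref{lem:Weyl} with $\lambda=0$. They pass to direct sums, quotients and submodules. Hence $\mD$ is regular.

A finite-dimensional $G[[t]]$-module embeds in a sum of copies of $\mathcal O(G[[t]])$, and induction is exact. Every finitely generated spherical module is thus a subquotient of a sum of copies of $\mD$, and is regular. An arbitrary spherical module is a union of finitely generated ones.
\end{proof}

We can now define the projection $\pi:M\otimes\mL\to M[\mL]$ along the nonzero eigenspaces of $\omega_0$. It is natural in $M$.

\begin{Thm}\label{thm:blocks}
The functor $M\mapsto M[\mL]$ on spherical modules is exact. The maps $1\otimes P_\lambda$ give a natural isomorphism
\begin{equation}\label{blocks}
  \boxed{M[\mL]\ \cong\ \bigoplus_{\lambda\in X^+}M^{(\lambda)}\otimes K_\lambda}
\end{equation}
of modules over $\hg$ and $K_0$. If $M=V$ is a conformal spherical vertex algebra, then $L_0$ acts on the $\lambda$ summand as $L_0^V+L_0^K+\Delta_\lambda$.
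\end{Thm}

\begin{proof}
By Lemma~\ref{lem:regular}, $M[\mL]$ is an eigenspace of a natural diagonalisable operator, so the functor is exact. On the block $\lambda$, the map $1\otimes P_\lambda$ is a natural transformation between two exact functors that commute with unions. It is an isomorphism on quotients of $\mW_\lambda$ by Lemma~\ref{lem:Weyl}(ii). By induction on the length of a filtration, it is an isomorphism on finitely generated modules, and hence on the whole block.

The projection $P_\lambda$ commutes with $K_0$, $L_0^{\mL}$ and $J_0^\rho$. The formula for $L_0$ now follows from Lemma~\ref{lem:conformal} and~\eqref{shift}.
\end{proof}

\subsection{Ideals and generators}

\begin{Thm}\label{thm:ideals}
Let $V$ be a spherical vertex algebra.

\textup{(i)} The map $I\mapsto I[\mL]$ is a bijection between the ideals of $V$ and those of $V[\mL]$. In particular, $V[\mL]$ is simple if and only if $V$ is.

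\textup{(ii)} Suppose that $V$ is generated by its currents and by primary spaces $W_i$ of types $\lambda_i$. Then $V[\mL]$ is generated by the currents, by $K_0$, and by the spaces that correspond to $W_i\otimes K_{\lambda_i}$ under~\eqref{blocks}.
\end{Thm}

\begin{proof}
The modes of elements of $V[\mL]$ commute with $\omega_0$, and hence with $\pi$. Therefore
\begin{equation}\label{pi}
  \pi(S\cdot S')=S\cdot\pi(S')\qquad\text{for }S\subset V[\mL],\ S'\subset V\otimes\mL .
\end{equation}

(i) If $I$ is an ideal, then so is $I[\mL]=(I\otimes\mL)\cap V[\mL]$. It determines $I$, by~\eqref{blocks} and the assumption $K_\lambda\neq0$.

Conversely, let $\mJ$ be an ideal of $V[\mL]$. Then $\mJ\cdot(V\otimes\mL)$ is an ideal of $V\otimes\mL$. The algebra $\mL$ is an irreducible module over itself with only scalar endomorphisms. This ideal therefore has the form $I\otimes\mL$ for an ideal $I$ of $V$. By~\eqref{pi},
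\[
  I[\mL]=\pi\bigl(\mJ\cdot(V\otimes\mL)\bigr)=\mJ\cdot V[\mL]=\mJ .
\]

(ii) Let $\mA'$ be the subalgebra generated by the listed fields. Since~\eqref{blocks} commutes with the currents, $\mA'$ contains every $M_i[\mL]$. Lemma~\ref{lem:span} and~\eqref{pi} give $V[\mL]=\mA'\cdot\pi(\mB)$. Finally, $\pi(\mB)=\z\otimes K_0$ lies in $\mA'$.
\end{proof}

\begin{Rem}
For adjoint $G$ and $\mL=L_m(\cg)$, Eq.~\eqref{blocks} identifies $V[\mL]$ with $V$ as a $\hg$-module. The construction thus puts a new operator product on the same module, for each $m\geq1$.
\end{Rem}

\section{\textbf{Decomposition of the extension and its character}}\label{sec:decomposition}

\subsection{The extension of the dual pair}
We apply the construction to the left currents of $\mD$. Let $\chi_\lambda(q,z)$ be the character of $\mW_\lambda$, with the degree counted from its top component and $z$ in the maximal torus of $G$.

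\begin{Thm}\label{thm:main}
For every simple $\g$ and every $n=rm>0$, the algebra $\mA=\mD[\mL]$ has the following properties.

\textup{(i)} It is a simple vertex operator superalgebra of central charge
\[
  c=(2-nh^\vee)\dim\g+c_K .
\]
Its dimensions lie in $\frac12\oZ_{\geq0}$, its graded components are finite-dimensional, and $\mA_0=\oC$.

\textup{(ii)} It contains $K_0$ and two commuting critical-level current algebras, whose currents are primary of dimension one. The commutant of either current algebra is generated by the other one and $K_0$. The two Feigin--Frenkel centres coincide.

\textup{(iii)} It decomposes as in~\eqref{main-decomp} under these three subalgebras, and
\begin{equation}\label{character}
  \boxed{\Tr_{\mA}\,q^{L_0}z_1z_2=\sum_{\lambda\in X^+}q^{\Delta_\lambda}\,
  \chi_\lambda(q,z_1)\,\chi_{\lambda^*}(q,z_2)\,\Tr_{K_\lambda}q^{L_0^K}.}
\end{equation}

\textup{(iv)} For each $\lambda\in X^+$, it contains a space of fields $E_\lambda\otimes E_\lambda^*\otimes K_\lambda$ that are primary for both current algebras. The currents, $K_0$ and these fields generate $\mA$. It suffices to let $\lambda$ run over the highest weights of one faithful representation of $G$.
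\end{Thm}

\begin{proof}
The right currents commute with the left centre, so they lie in $\mA$. The isomorphism~\eqref{blocks} commutes with them by naturality. This gives~\eqref{main-decomp}.

To find the character of $\mD^{(\lambda)}$, filter $\mathcal O(G[[t]])$ by degree. The algebra $t\g[[t]]$ lowers the degree, so it acts trivially on the successive quotients. Inducing gives a filtration of $\mD$ by sums of Weyl modules. The multiplicity space of $\mW_\lambda$, as a graded module for right translations by $G$, is
\[
  \mathrm{Hom}_G\bigl(E_\lambda,\mathcal O(G[[t]])\bigr)\cong
  E_\lambda^*\otimes S\bigl(\g\otimes t^{-1}\oC[t^{-1}]\bigr).
\]
Its character is $\chi_{\lambda^*}$, so $\mD^{(\lambda)}$ has character $\chi_\lambda\chi_{\lambda^*}$. Theorem~\ref{thm:blocks} now gives~\eqref{character}, and (iii) is proved.

Simplicity follows from (F3) and Theorem~\ref{thm:ideals}(i), and the central charge from Lemma~\ref{lem:conformal}. By~\eqref{shift}, $L_0$ acts on the $\lambda$ summand as $L_0^{\mD}+L_0^{\mL}+\langle\lambda,\rho\rangle$. All three terms lie in $\frac12\oZ_{\geq0}$. The last one vanishes only for $\lambda=0$, and it is below a given bound for only finitely many $\lambda$. This proves (i).

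In $\mD$, the commutant of one current algebra is the other, and both lie in $\mD^{(0)}$. Taking invariants in~\eqref{main-decomp} gives the commutants in $\mA$. The left centre commutes with the left currents, so it lies in the right current algebra, where it is central. By symmetry the two centres are equal. This proves (ii).

The fields in (iv) correspond under~\eqref{blocks} to $E_\lambda\otimes E_\lambda^*\subset\mathcal O(G)$, tensored with $K_\lambda$. The matrix coefficients of a faithful representation generate $\mathcal O(G)$, so Theorem~\ref{thm:ideals}(ii) applies.
\end{proof}

The right-hand side of~\eqref{character} is the character of~\eqref{generic} at every non-critical point of the curve~\eqref{curve}. The module structure is different, however. Because the two centres coincide, the currents generate a proper quotient of $\mW_0\otimes\mW_0$.

\subsection{Composing the extensions}
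The algebras of~\cite{CG} are meant to act on other vertex algebras by BRST reduction, and to compose additively in $n$. Both properties hold at the critical level.

\begin{Cor}
\textup{(i)} Let $G$ be simply connected and let $V$ be a conformal spherical vertex algebra. The relative BRST reduction by the right currents of $\mA$ and the currents of $V$ is
\[
  H^{\infty/2+\bullet}(\hg,\g;\mA\otimes V)\cong V[\mL].
\]

\textup{(ii)} For adjoint $G$, we have $V[L_m(\cg)][L_{m'}(\cg)]\cong V[L_{m+m'}(\cg)]$.
\end{Cor}

\begin{proof}
(i) We use the known isomorphism $H^{\infty/2+\bullet}(\hg,\g;\mD\otimes V)\cong V$ of vertex algebras, under which the left currents become those of $V$~\cite{AG,A}. The complex is spherical for the left currents, and its differential commutes with them. Applying the exact functor $[\mL]$ to it gives the complex for $\mA\otimes V$.

(ii) Embed $L_{m+m'}$ diagonally in $L_m\otimes L_{m'}$, and mark objects attached to $L_{m'}$ and $L_{m+m'}$ with one and two primes. The field $\omega+\omega'-\omega''=T+T'-T''$ commutes with the diagonal currents, so its zero mode vanishes on $V\otimes L_{m+m'}$. Hence $V[L_{m+m'}]$ lies in the kernel of $\omega_0+\omega_0'$. These two operators commute and have nonnegative eigenvalues, so that kernel is $V[L_m][L_{m'}]$.

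In the same way, $P_\lambda\otimes P_\lambda'$ restricts to $P''_\lambda$ on $L_{m+m'}$. All the spaces $K_\lambda$, $K'_\lambda$ and $K''_\lambda$ are one-dimensional, so the inclusion is an equality by~\eqref{blocks}.
\end{proof}

\section{\textbf{$\widehat D(2|1;\alpha)$ at the critical point}}\label{sec:D21}

Let $G=SL(2)$ and $n=1$, and let $\mL$ be the algebra of two complex free fermions. It contains two commuting level-one $\tSL$ algebras and decomposes as
\[
  \mL=(\mathscr M_0\otimes\mathscr M_0)\oplus(\mathscr M_1\otimes\mathscr M_1),
\]
where $\mathscr M_0$ and $\mathscr M_1$ are the integrable modules of spins $0$ and $\frac12$. We take the first algebra for the currents $J$. The dominant weights are $\lambda=j\rho$ with $j\geq0$, and $K_{j\rho}\cong\mathscr M_{j\bmod2}$. The second algebra is thus $K_0$, and it plays the part of the auxiliary $\tSL$ of~\cite{BFST}.

\begin{Thm}
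With these choices, $\mA$ is the simple affine vertex superalgebra of $D(2|1;-2)\cong osp(4|2)$ whose three $\tSL$ subalgebras have levels $(-2,-2,1)$. Under these subalgebras it decomposes as
\[
  \bigoplus_{j\geq0}\mD^{(j\rho)}\otimes\mathscr M_{j\bmod2},
\]
with the dimensions in the $j$th block of $\mD$ raised by $j(j+2)/4$.
\end{Thm}

\begin{proof}
By~\eqref{character}, there are no fields of dimension $\frac12$. The dimension-one space consists of the nine currents and eight odd fields in $\oC^2\otimes\oC^2\otimes\oC^2$, which have dimension $\frac34+\frac14$. By Theorem~\ref{thm:main}, this space generates the simple algebra $\mA$. Hence $\mA$ is the simple affine vertex superalgebra of the Lie superalgebra $\mA_1$, with the invariant form given by the double poles.

On the odd part, this form is $N\,\epsilon\otimes\epsilon\otimes\epsilon$ for some constant $N$, where $\epsilon$ is the symplectic form on $\oC^2$. Invariance of the form determines the bracket of two odd elements. Its component along the $i$th $s\ell(2)$ is $N/k_i$ times the standard invariant tensor.

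If $N=0$, the odd part is an ideal of $\mA_1$ in the radical of the form, and it generates a proper ideal of $\mA$. Thus $N\neq0$. The three coefficients of the bracket are proportional to $(-\frac12,-\frac12,1)$, and these are the structure constants of $D(2|1;-2)$. The decomposition is Theorem~\ref{thm:main}(iii).
\end{proof}

The central charge is $(2-2)\cdot3+1=1$, as for the other members of the family in~\cite{BFST}.

Equation~\eqref{solution} gives the eight fermionic currents explicitly. Write $u_1(x)=\sum_kS_kx^{-k-2}$ and $e_k=J_k^{p_1}$. For $\lambda=\rho$, the regular connection has the form $A^{\mathrm{reg}}=x\,p_{-1}+2v(x)\rho+w(x)p_1$. Solving~\eqref{unramified} with $g_+=e^{a(x)p_1}$ gives
\[
  a=\frac1{2x}-v,\qquad u_1=a^2-a'+xw ,
\]
so that $a=\frac1{2x}+S_{-1}+O(x)$. A vector $\xi\in K_\rho$ satisfies $e_k\xi=0$ for $k\geq1$, and $e_0^2\xi=e_{-1}e_0\xi=0$. Let $\phi$ run over the four matrix entries in $\mathcal O(SL(2))$, and $\xi$ over a basis of the top component of $K_\rho$. The fermionic currents are
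\begin{equation}
  \psi=\phi\otimes\bigl(1+\tfrac12e_{-1}+\tfrac18e_{-1}^2\bigr)\xi
  +(S_{-1}\phi)\otimes e_0\xi .
\end{equation}
This formula replaces the quantum group trace of~\cite{BFST} at $k_1=k_2=-2$.

\begin{Rem}
The same $\mL$ can be used with other algebras $V$. Take the $\beta\gamma$ system whose eight generators form $\oC^2\otimes\oC^2\otimes\oC^2$. It is simple, has $c=-4$, and carries three critical-level $\tSL$ actions. By Lemma~\ref{lem:conformal} and Theorems~\ref{thm:blocks} and~\ref{thm:ideals}, $V[\mL]$ is simple and has $c=-9$. It contains four $\tSL$ algebras of levels $(-2,-2,-2,1)$, and is generated by these and sixteen odd fields of dimension $\frac32$. The construction also applies to the other genus-zero chiral algebras of class $\mathcal S$~\cite{A}.
\end{Rem}

\section{\textbf{Conclusions}}

Two critical-level copies of $\hg$ have a simple extension for every positive multiple $n$ of the lacing number. It has the character and central charge known from irrational levels. In place of the braiding of vertex operators, the construction uses the triviality of the monodromy of opers on Weyl modules. It also gives an operation on all spherical vertex algebras, which preserves blocks and ideals and is additive in $n$.

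Two questions remain open here. The first is to deform $\mA$ along the curve~\eqref{curve}. The equality of characters is consistent with a flat deformation, but $\omega$ commutes with the currents only at the critical level, so a different argument is needed. The second is to invert the operation $V\mapsto V[\mL]$. This would give negative values of $n$, and we expect it to give an equivalence between the categories of spherical modules over $V$ and $V[\mL]$.

\appendix
\section{\textbf{Commutators}}\label{app:comm}

Put $\{f,g\}=f'g-fg'$, and let $c_T$ be the central charge of $T$. We start from
\begin{gather*}
  [J[y],J[\tilde y]]=J[[y,\tilde y]]+\Res\langle\d y,\tilde y\rangle,\qquad
  [T[f],J[y]]=-J[f\d y],\\
  [T[f],T[g]]=T[\{f,g\}]+\tfrac{c_T}{12}\Res f'''g .
\end{gather*}
A variation $\delta A$ changes $T_A[f]$ by
\[
  \dot T(\delta A)[f]=-J[f\,\delta A]+\Res f\langle A,\delta A\rangle .
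\]

\subsection*{Proof of Lemma~\ref{lem:gauge}}
Since $[A,A]=0$,
\begin{equation}\label{TATA}
\begin{split}
  [T_A[f],T_A[g]]={}&[T[f],T[g]]+J[f\d(gA)-g\d(fA)]\\
  &+\Res\langle\d(fA),gA\rangle .
\end{split}
\end{equation}
The second term is $-J[\{f,g\}A]$. After an integration by parts, the third is $\frac12\Res\{f,g\}\langle A,A\rangle$. This proves (i).

If $y\in x\,\cg\otimes R[[x]]$, then $J[y]$ lowers the eigenvalue of $T_0$, so it is locally nilpotent. If $y=a(x)e_\alpha$, then $J[y]$ is a combination of mutually commuting modes. All but finitely many of them annihilate a given vector, and each is locally nilpotent by integrability. So $J[y]$ is locally nilpotent in this case too. Next,
\begin{equation}\label{JTA}
\begin{split}
  [J[y],T_A[f]]&=J[f\d y]-J[f[y,A]]-\Res f\langle\d y,A\rangle\\
  &=\dot T([y,A]-\d y)[f].
\end{split}
\end{equation}
On each vector, $e^{-sJ[y]}\,T_{e^{sy}\cdot A}[f]\,e^{sJ[y]}$ is a polynomial in $s$, and its derivative vanishes by~\eqref{JTA}. This proves (ii). The argument uses only integrability, so it applies to the flowed actions.

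For (iii), substitute~\eqref{flow} into~\eqref{TA}. The result is~\eqref{TA} with $A$ replaced by $x^\lambda Ax^{-\lambda}-\lambda/x=x^\lambda\cdot A$.

\subsection*{The commutators used in Lemma~\ref{lem:conformal}}
With $y_f$ as in~\eqref{coordinate},
\[
  L^{\mathrm{tot}}[f]=L^V[f]+L^K[f]+T[f]-J[y_f].
\]
Using $[\rho,p_1]=p_1$, we find
\[
  f\d y_g-g\d y_f+[y_f,y_g]=-y_{\{f,g\}},\qquad
  \Res\langle\d y_f,y_g\rangle=-\langle\rho,\rho\rangle\Res f'''g .
\]
Hence $L^{\mathrm{tot}}$ is a Virasoro current of central charge $c_V+c_{\mL}-12\langle\rho,\rho\rangle$.

We now commute $L^{\mathrm{tot}}[f]$ with $\omega[g]=T_A[g]$. The field $L^K$ does not contribute. By~\eqref{coordinate}, $L^V[f]$ contributes $\dot T(\d(fA)+[y_f,A]-\d y_f)[g]$. By~\eqref{JTA}, the term $-J[y_f]$ cancels the part of this that contains $y_f$. We are left with
\[
  [L^{\mathrm{tot}}[f],\omega[g]]=[T[f],T[g]]+J[f\d(gA)]+\dot T(\d(fA))[g],
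\]
which is the right-hand side of~\eqref{TATA}.

\section{\textbf{Auxiliary algebras for arbitrary $G$}}\label{app:aux}

Write $\cg$ as the fixed subalgebra of a diagram automorphism of a simply laced algebra $\mathfrak s$. If $\cg$ is simply laced, take $\mathfrak s=\cg$. Otherwise use $C_l\subset A_{2l-1}$, $B_l\subset D_{l+1}$, $F_4\subset E_6$ or $G_2\subset D_4$. These embeddings have Dynkin index one, and every coweight of $\cg$ is a coweight of $\mathfrak s$.

Choose a positive definite unimodular lattice $\Gamma$ in which the root lattice of $\mathfrak s$ is primitive. One can take $\oZ^N$ for $A_{N-1}$, the lattice $D_{8k}^+$ with $8k>N$ for $D_N$, and $E_8$ in type $E$. The orthogonal projection then maps $\Gamma$ onto the weight lattice of $\mathfrak s$.

Let $\mL$ be the $m$th tensor power of the lattice superalgebra of $\Gamma$, with the diagonal action of $\cg$. Given $\lambda\in X$, choose $\gamma\in\Gamma$ that projects to $-\lambda$. For every root $\alpha$ of $\mathfrak s$, the vector $e^\gamma$ is annihilated by the modes $e_{\alpha,k}$ with $k\geq\alpha(\lambda)$. It is also annihilated by the positive Cartan modes, and it has weight $-\lambda$. Hence $(e^\gamma)^{\otimes m}\in K_\lambda$, and the assumptions of Sec.~\ref{sec:aux} hold.

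For $SL(N)$ and $n=1$, the algebra $\mL$ consists of $N$ complex fermions, and $K_0$ is the lattice algebra of $\sqrt N\,\oZ$. The lowest fields attached to the vector representation in Theorem~\ref{thm:main}(iv) have dimension $N/2$.

\begin{thebibliography}{99}
\bibitem{A} T.~Arakawa, \textit{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa varieties}, arXiv:1811.01577.
\bibitem{ACF} T.~Arakawa, T.~Creutzig and B.~Feigin, \textit{Urod algebras and translation of W-algebras}, Forum Math. Sigma 10 (2022) e33.
\bibitem{AM} T.~Arakawa and A.~Moreau, \textit{Arc spaces and chiral symplectic cores}, Publ. RIMS 57 (2021).
\bibitem{AG} S.~Arkhipov and D.~Gaitsgory, \textit{Differential operators on the loop group via chiral algebras}, Int. Math. Res. Not. (2002).
\bibitem{BFL} M.~Bershtein, B.~Feigin and A.~Litvinov, \textit{Coupling of two conformal field theories and Nakajima--Yoshioka blow-up equations}, Lett. Math. Phys. 106 (2016).
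\bibitem{BFST} P.~Bowcock, B.~L.~Feigin, A.~M.~Semikhatov and A.~Taormina, \textit{$\widehat{s\ell}(2|1)$ and $\widehat D(2|1;\alpha)$ as vertex operator extensions of dual affine $s\ell(2)$ algebras}, hep-th/9907171.
\bibitem{CG} T.~Creutzig and D.~Gaiotto, \textit{Vertex algebras for S-duality}, arXiv:1708.00875.
\bibitem{CGL} T.~Creutzig, D.~Gaiotto and A.~Linshaw, \textit{S-duality for the large $N=4$ superconformal algebra}, Commun. Math. Phys. 374 (2020).
\bibitem{CKM} T.~Creutzig, S.~Kanade and R.~McRae, \textit{Gluing vertex algebras}, Adv. Math. 396 (2022).
\bibitem{CMY} T.~Creutzig, R.~McRae and J.~Yang, \textit{The Kazhdan--Lusztig category of $\mathfrak{osp}_{1|2n}$ at irrational levels}, arXiv:2609.28094.
\bibitem{DLM} C.~Dong, H.~Li and G.~Mason, \textit{Regularity of rational vertex operator algebras}, Adv. Math. 132 (1997).
\bibitem{FF} B.~Feigin and E.~Frenkel, \textit{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Int. J. Mod. Phys. A7, Suppl. 1A (1992).
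\bibitem{Fr} E.~Frenkel, \textit{Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.
\bibitem{FG} E.~Frenkel and D.~Gaitsgory, \textit{Weyl modules and opers without monodromy}, Progr. Math. 279 (2010).
\bibitem{GMS} V.~Gorbounov, F.~Malikov and V.~Schechtman, \textit{On chiral differential operators over homogeneous spaces}, Int. J. Math. Math. Sci. 26 (2001).
\bibitem{LL} J.~Lepowsky and H.~Li, \textit{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.
\bibitem{Mo} Y.~Moriwaki, \textit{Quantum coordinate ring in WZW model and affine vertex algebra extensions}, arXiv:2111.11357.
\bibitem{PS} A.~Pressley and G.~Segal, \textit{Loop Groups}, Oxford University Press, 1986.
\end{thebibliography}

\end{document}
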